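\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Stability estimates for a Robin coefficient in the planar Stokes system by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the logarithmic stability estimate of M.~Boulakia, A.-C.~Egloffe and C.~Grandmont for the recovery of a Robin coefficient in the two-dimensional Stokes system. No Carleman inequality is needed: the pressure and the velocity gradient are expressed through three holomorphic functions, to which we apply the maximum principle. Under the original hypotheses, the proof gives an estimate in the uniform norm, with any exponent $\beta<1$ instead of $\frac12$, from the velocity alone on an arbitrary arc of the accessible boundary. The estimates for the evolution problem follow by one energy inequality.
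\end{abstract}

\noindent\textit{Keywords:} Inverse Robin problem, Stokes system, Logarithmic stability, Holomorphic functions, Maximum principle.

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set of class $\mathcal C^{3,1}$. Its boundary is the union of two non-empty open parts with disjoint closures: an accessible part $\Gamma_e$ and an inaccessible part $\Gamma_0$. We write $n$ for the outward unit normal, $\tau$ for the unit tangent obtained by turning $n$ through $+\pi/2$, and $\partial_n$, $\partial_\tau$ for the corresponding derivatives. We study the system
\begin{equation}\label{stat}
\left\{\begin{array}{rcll}
-\Delta u+\nabla p&=&0,&\text{in }\Omega,\\
\dv u&=&0,&\text{in }\Omega,\\
\partial_n u-pn&=&g,&\text{on }\Gamma_e,\\
\partial_n u-pn+qu&=&0,&\text{on }\Gamma_0,
\end{array}\right.
\end{equation}
and its time-dependent counterpart. The flux $g$ is known, and $q$ is to be recovered from measurements on $\Gamma_e$. For fixed $\alpha,M_1,M_2>0$, the \textit{a priori} assumptions are
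\begin{equation}\label{hyp}
\|g\|_{H^{5/2}(\Gamma_e)^2}\le M_1,\qquad \|q\|_{H^{5/2}(\Gamma_0)}\le M_2,\qquad q\ge\alpha\ \text{ on }\Gamma_0 .
\end{equation}

Motivated by models of blood flow and of respiration, M.~Boulakia, A.-C.~Egloffe and C.~Grandmont proved the following result \cite[Theorem 4.3]{BEG}. Let $(u_j,p_j)$, $j=1,2$, solve \eqref{stat} with the same flux $g$ and with $q=q_j$, where $(g,q_j)$ satisfies \eqref{hyp}. If $|u_1|\ge m>0$ on a compact set $K\subset\Gamma_0$, then
\begin{equation}\label{original}
\|q_1-q_2\|_{L^2(K)}\le\frac1m\,\frac{C(\alpha,M_1,M_2)}{\big(\ln (C_1(\alpha,M_1,M_2)/\delta)\big)^{1/2}},
\end{equation}
where
\begin{equation}\label{delta}
\delta=\|u_1-u_2\|_{L^2(\Gamma_e)^2}+\|p_1-p_2\|_{L^2(\Gamma_e)}+\|\partial_np_1-\partial_np_2\|_{L^2(\Gamma_e)} .
\end{equation}
They deduced two estimates for the evolution problem by means of analytic semigroups.

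The proofs of such estimates that we know all rest on Carleman inequalities. In \cite{BEG}, an inequality of A.~L.~Bukhgeim \cite{Buk} is applied to the velocity and to the pressure. The same authors later used local Carleman inequalities \cite{BEG2}. M.~Badra, F.~Caubet and J.~Dard\'e \cite{BCD} established global Carleman inequalities for the Oseen system in dimensions 2 and 3. Their estimate for the Robin coefficient already involves only the velocity and the normal stress on a part of the boundary. Its exponent is $\frac14$ for velocities in $H^2$, and $\frac58$ for velocities in $H^4$, which is the regularity available here.

For the Laplace equation in the plane, there is a second approach through holomorphic functions, used by G.~Alessandrini, L.~Del~Piero and L.~Rondi \cite{ADR} and by S.~Chaabane, I.~Fellah, M.~Jaoua and J.~Leblond \cite{CFJL}. Its basic tool is the harmonic measure method of T.~Carleman and F.~and R.~Nevanlinna (see \cite[Section 1.2]{ARRV}). Logarithmic estimates up to the boundary for holomorphic functions can be found in \cite{BZ}, \cite{ADR} and \cite{FNW}. S.~Chaabane and I.~Feki \cite{CF} obtained the optimal ones for H\"older continuous functions on a disc or an annulus. The description of planar Stokes flows by holomorphic functions is also classical and goes back to \'E.~Goursat (see \cite{Mus}). In a related spirit, \`E.~V.~Arbuzov \cite{Arb} used $A$-analytic functions to derive reconstruction formulas for the Cauchy problem for planar elliptic systems.

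In this article, we show that these classical ideas give \eqref{original} in two short steps. First, a H\"older continuous holomorphic function which is small on a boundary arc is logarithmically small everywhere. We prove this by looking at the point where a weighted modulus is largest. Second, in complex notation, the functions
\[
F=p-2\partial_zu,\qquad F',\qquad G=4\partial_z\bar u-\bar zF'
\]
are holomorphic and determine $p$ and $\nabla u$. Wherever $\partial_nu-pn=0$, they are controlled by tangential derivatives of $u$. The only results we quote are textbook facts on Sobolev spaces, on harmonic functions and on the direct problem.

Section~\ref{prelim} collects what we need about the direct problem. Section~\ref{stability} contains the stability estimates, first in the stationary case and then for the evolution problem.

Throughout, constants may depend on $\Omega$, $\Gamma_0$, the observation set $\Gamma$ and the exponent $\beta$. Any further dependence is indicated. An expression $(\ln(C_1/\varepsilon))^{-\beta}$ is read as $0$ when $\varepsilon=0$.

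\section{Preliminary results}\label{prelim}

Let $V=\{v\in H^1(\Omega)^2:\ \dv v=0\}$, let $H$ be its closure in $L^2(\Omega)^2$, and set
\[
a_q(u,v)=\int_\Omega\nabla u:\nabla v+\int_{\Gamma_0}q\,u\cdot v .
\]
When $q\ge\alpha$, the Poincar\'e inequality with boundary term gives $a_q(v,v)\ge\mu\|v\|^2_{H^1(\Omega)^2}$ for some $\mu=\mu(\alpha)>0$.

\subsection{The stationary problem}

Assume \eqref{hyp}. By the Lax--Milgram theorem, there is a unique $u\in V$ such that $a_q(u,v)=\int_{\Gamma_e}g\cdot v$ for all $v\in V$, and $\|u\|_{H^1(\Omega)^2}\le C(\alpha)M_1$. The divergence maps $H^1(\Omega)^2$ onto $L^2(\Omega)$ with kernel $V$. Hence there is a unique $p\in L^2(\Omega)$ such that $(u,p)$ is a weak solution of \eqref{stat}.

As in \cite{BEG}, higher regularity comes from the classical result for the Neumann problem.

\begin{proposition}[see \cite{BF}]\label{neumann}
Let $k\in\{0,1,2\}$ and $\varphi\in H^{k+1/2}(\partial\Omega)^2$. If $(u,p)\in V\times L^2(\Omega)$ is a weak solution of $-\Delta u+\nabla p=0$ in $\Omega$ with $\partial_nu-pn=\varphi$ on $\partial\Omega$, then $(u,p)\in H^{k+2}(\Omega)^2\times H^{k+1}(\Omega)$ and
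\[
\|u\|_{H^{k+2}(\Omega)^2}+\|p\|_{H^{k+1}(\Omega)}\le C\big(\|\varphi\|_{H^{k+1/2}(\partial\Omega)^2}+\|u\|_{L^2(\Omega)^2}\big).
\]
\end{proposition}

We apply it with $\varphi=g$ on $\Gamma_e$ and $\varphi=-qu$ on $\Gamma_0$. These two sets are unions of components of $\partial\Omega$. Multiplication by $q$ has norm at most $CM_2$ on $L^2(\Gamma_0)$ and on the algebra $H^{5/2}(\Gamma_0)$, hence on the intermediate Sobolev spaces. By the trace theorem,
\[
\|\varphi\|_{H^{k+1/2}(\partial\Omega)^2}\le C\big(M_1+M_2\|u\|_{H^{k+1}(\Omega)^2}\big).
\]
Taking $k=0,1,2$ in turn, we find that the solution of \eqref{stat} satisfies
\begin{equation}\label{apriori}
\|u\|_{H^4(\Omega)^2}+\|p\|_{H^3(\Omega)}\le C(\alpha,M_1,M_2).
\end{equation}

\subsection{The evolution problem}

Let $q$ be as in \eqref{hyp}, $u_0\in H$ and $g\in L^2_{loc}([0,\infty);L^2(\Gamma_e)^2)$. We consider
\begin{equation}\label{evol}
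\left\{\begin{array}{rcll}
\partial_tu-\Delta u+\nabla p&=&0,&\text{in }(0,\infty)\times\Omega,\\
\dv u&=&0,&\text{in }(0,\infty)\times\Omega,\\
\partial_n u-pn&=&g,&\text{on }(0,\infty)\times\Gamma_e,\\
\partial_n u-pn+qu&=&0,&\text{on }(0,\infty)\times\Gamma_0,\\
u(0)&=&u_0,&\text{in }\Omega .
\end{array}\right.
\end{equation}
By the theorem of J.-L.~Lions \cite[Chapter 3]{LM}, this problem has a unique weak solution. This means that $u\in L^2(0,T;V)\cap H^1(0,T;V')$ for every $T>0$, that $u(0)=u_0$, and that for almost every $t$,
\[
\langle\partial_tu,v\rangle+a_q(u,v)=\int_{\Gamma_e}g\cdot v\qquad\text{for all }v\in V .
\]
We shall need no further regularity.

\section{Stability estimates}\label{stability}

We identify $\mathbb R^2$ with $\mathbb C$ through $z=x_1+ix_2$. Vector fields become complex-valued functions, and $\tau=in$. As usual, $\partial_z=\frac12(\partial_{x_1}-i\partial_{x_2})$ and $\partial_{\bar z}=\frac12(\partial_{x_1}+i\partial_{x_2})$.

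\subsection{An inequality for holomorphic functions}

The following lemma takes the place of the Carleman inequality. Estimates of this kind are known (see \cite{ADR} and \cite{CF}), and the weight in the proof is that of the classical two-constants theorem.

\begin{lemma}\label{holo}
Let $\Gamma$ be a non-empty open subset of $\partial\Omega$ and let $0<\beta<1$. There exists $C>0$ such that, for every $f\in\mathcal C^{0,\beta}(\overline\Omega)$ holomorphic in $\Omega$ and every $s>0$,
\[
\|f\|_{L^\infty(\Omega)}\le e^{s}\|f\|_{L^\infty(\Gamma)}+\frac{C}{s^{\beta}}\|f\|_{\mathcal C^{0,\beta}(\overline\Omega)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{holo}]
The case $s\le1$ is trivial, so let $s>1$. Fix a continuous function $\partial\Omega\to[0,1]$ which vanishes outside $\Gamma$ but not identically, and let $\Psi\in\mathcal C(\overline\Omega)$ be its harmonic extension. Then $0<\Psi\le1$ in $\Omega$.

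Choose $\rho>0$ such that, for every $x\in\partial\Omega$, the open disc with center $x-\rho n(x)$ and radius $\rho$ lies in $\Omega$. These centers form a compact subset of $\Omega$, on which $\Psi\ge2\theta$ for some $\theta>0$. Harnack's inequality in the disc gives
\begin{equation}\label{harnack}
\Psi\Big(x-\frac\rho s\,n(x)\Big)\ge\frac{1/s}{2-1/s}\,2\theta\ge\frac\theta s\qquad\text{for all }x\in\partial\Omega .
\end{equation}

Locally in $\Omega$, the function $|f|e^{s\Psi}$ is the modulus of a holomorphic function. Its maximum over $\overline\Omega$ is therefore attained at a point $x\in\partial\Omega$, and $\|f\|_{L^\infty(\Omega)}\le|f(x)|e^{s\Psi(x)}$. If $x\in\Gamma$, we are done. Otherwise $\Psi(x)=0$, and we compare $x$ with $y=x-\frac\rho sn(x)$. By \eqref{harnack} and maximality,
\[
e^{\theta}|f(y)|\le|f(y)|e^{s\Psi(y)}\le|f(x)| .
\]
Consequently,
\[
(1-e^{-\theta})\|f\|_{L^\infty(\Omega)}\le(1-e^{-\theta})|f(x)|\le|f(x)|-|f(y)|\le\Big(\frac\rho s\Big)^{\beta}\|f\|_{\mathcal C^{0,\beta}(\overline\Omega)} .\qedhere
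\]
\end{proof}

\subsection{The stationary case}

\begin{theorem}\label{main}
Let $\Gamma$ be a non-empty open subset of $\Gamma_e$, let $0<\beta<1$ and let $\alpha,M_1,M_2>0$. There exist positive constants $C=C(\alpha,M_1,M_2)$ and $C_1=C_1(\alpha,M_1,M_2)$ with the following property. For $j=1,2$, let $(g,q_j)$ satisfy \eqref{hyp} and let $(u_j,p_j)$ be the solution of \eqref{stat} with $q=q_j$. Then $\|u_1-u_2\|_{L^2(\Gamma)^2}\le\delta<C_1$, with $\delta$ given by \eqref{delta}, and
\begin{equation}\label{mainest}
\|(q_1-q_2)u_1\|_{L^\infty(\Gamma_0)^2}\le\frac{C}{\big(\ln(C_1/\|u_1-u_2\|_{L^2(\Gamma)^2})\big)^{\beta}} .
\end{equation}
In particular, \eqref{original} holds whenever $|u_1|\ge m>0$ on a compact set $K\subset\Gamma_0$.
\end{theorem}

The theorem follows from an estimate for the Cauchy problem, which we prove first.

\begin{lemma}\label{cauchy}
Let $\Gamma$ be a non-empty open subset of $\partial\Omega$ and let $0<\beta<1$. There exists $C>0$ with the following property. Let $0<\varepsilon\le M$, and let $(u,p)\in H^4(\Omega)^2\times H^3(\Omega)$ satisfy
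\begin{gather*}
-\Delta u+\nabla p=0\ \text{ and }\ \dv u=0\ \text{ in }\Omega,\qquad \partial_nu-pn=0\ \text{ on }\Gamma,\\
\|u\|_{H^4(\Omega)^2}+\|p\|_{H^3(\Omega)}\le M,\qquad\|u\|_{L^2(\Gamma)^2}\le\varepsilon .
\end{gather*}
Then
\[
|u|+|\nabla u|+|p|\le\frac{CM}{\big(\ln(eM/\varepsilon)\big)^{\beta}}\qquad\text{on }\overline\Omega .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{cauchy}]
By homogeneity we may take $M=1$. Shrinking $\Gamma$, we may suppose that it is an arc, parametrized by arc length. By the Sobolev embedding, $u\in\mathcal C^2(\overline\Omega)$ and $p\in\mathcal C^1(\overline\Omega)$.

\medskip\noindent\underline{Step 1}: three holomorphic functions.\\
In complex notation, $\Delta=4\partial_{\bar z}\partial_z$, $\nabla p=2\partial_{\bar z}p$ and $2\partial_zu=\dv u+i\curl u$. The Stokes equations thus say that
\[
F=p-2\partial_zu
\]
is holomorphic and that $\re F=p$. Hence $2\partial_zp=F'$, and conjugating $\Delta u=2\partial_{\bar z}p$ gives $4\partial_{\bar z}\partial_z\bar u=F'$. It follows that
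\[
G=4\partial_z\bar u-\bar zF'
\]
is holomorphic too. The functions $F$, $F'$ and $G$ are defined on all of $\Omega$, whatever its topology. Their norms in $H^2(\Omega)$, and so in $\mathcal C^{0,\beta}(\overline\Omega)$, are at most $C$. Conversely,
\[
p=\re F,\qquad 2\partial_zu=p-F,\qquad 4\,\overline{\partial_{\bar z}u}=G+\bar zF',
\]
so that
\begin{equation}\label{recover}
|p|+|\nabla u|\le C\big(|F|+|F'|+|G|\big)\qquad\text{on }\overline\Omega .
\end{equation}

\medskip\noindent\underline{Step 2}: smallness on $\Gamma$.\\
On the boundary, $2n\,\partial_z=\partial_n-i\partial_\tau$. The boundary condition therefore gives
\[
nF=pn-\partial_nu+i\partial_\tau u=i\partial_\tau u\qquad\text{on }\Gamma .
\]
Thus, on $\Gamma$,
\[
|\partial_nu|=|p|\le|F|=|\partial_\tau u|,\qquad |F'|=|\partial_\tau F|=|\partial_\tau(\bar n\,\partial_\tau u)|\le C\big(|\partial_\tau u|+|\partial_\tau^2u|\big).
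\]
These bounds also control $G$, since $|G|\le C(|\nabla u|+|F'|)$. We now use the Sobolev embedding and the interpolation inequality on the arc $\Gamma$, and then the trace theorem from $H^4(\Omega)$ to $H^{7/2}(\Gamma)$. We obtain, on $\Gamma$,
\begin{equation}\label{small}
|u|+|F|+|F'|+|G|\le C\|u\|_{\mathcal C^2(\overline\Gamma)}\le C\|u\|_{H^3(\Gamma)}\le C\|u\|_{L^2(\Gamma)}^{1/7}\|u\|_{H^{7/2}(\Gamma)}^{6/7}\le C\varepsilon^{1/7}.
\end{equation}

\medskip\noindent\underline{Step 3}: conclusion.\\
Take $s=\frac1{14}\ln(e/\varepsilon)$, so that $\varepsilon^{1/7}\le Ce^{-2s}$. Apply Lemma~\ref{holo} to $F$, $F'$ and $G$. By \eqref{recover} and \eqref{small},
\[
|p|+|\nabla u|\le C\big(e^{-s}+s^{-\beta}\big)\le Cs^{-\beta}\qquad\text{on }\overline\Omega .
\]
Finally, each point of $\overline\Omega$ is joined to $\Gamma$ by a path in $\overline\Omega$ of length at most $C$. Integrating $\nabla u$ along this path and using \eqref{small} again, we get $|u|\le C(e^{-2s}+s^{-\beta})\le Cs^{-\beta}$.
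\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $u=u_1-u_2$ and $p=p_1-p_2$. By \eqref{apriori} and the trace theorem, there is a constant $M=M(\alpha,M_1,M_2)$ which bounds both $\|u\|_{H^4(\Omega)^2}+\|p\|_{H^3(\Omega)}$ and $\delta$. We take $C_1=eM$. Subtracting the boundary conditions, we have
\[
\partial_nu-pn=0\ \text{ on }\Gamma_e,\qquad (q_2-q_1)u_1=\partial_nu-pn+q_2u\ \text{ on }\Gamma_0 .
\]
Since $\|q_2\|_{L^\infty(\Gamma_0)}\le CM_2$, Lemma~\ref{cauchy} with $\varepsilon=\|u\|_{L^2(\Gamma)^2}$ gives \eqref{mainest}. If this norm is zero, we let $\varepsilon\to0$.

To obtain \eqref{original}, take $\beta=\frac12$ and $\Gamma=\Gamma_e$. The function $\varepsilon\mapsto(\ln(C_1/\varepsilon))^{-\beta}$ increases on $[0,C_1)$, so we may replace $\|u\|_{L^2(\Gamma)^2}$ by $\delta$ in \eqref{mainest}. It remains to note that
\[
\|q_1-q_2\|_{L^2(K)}\le\frac{|\Gamma_0|^{1/2}}m\,\|(q_1-q_2)u_1\|_{L^\infty(\Gamma_0)^2}.\qedhere
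\]
\end{proof}

\begin{remark}
Suppose that $u_1$ vanishes on a non-empty open subset of $\Gamma_0$. Then so does $\partial_nu_1-p_1n$, and Lemma~\ref{cauchy} with $\varepsilon\to0$ gives $(u_1,p_1)=0$, hence $g=0$. So, if $g\not\equiv0$, the set $\{u_1\ne0\}$ is open and dense in $\Gamma_0$. Non-trivial compact sets $K$ therefore exist, and $u_1=u_2$ on $\Gamma$ implies $q_1=q_2$ on $\Gamma_0$.
\end{remark}

\subsection{Evolution problem}

As in \cite{BCC} and \cite{BEG}, we return to the stationary case by letting time tend to infinity. Since \eqref{mainest} involves only the trace of the velocity, convergence in the energy space is enough.

\begin{theorem}\label{mainevol}
Let $\Gamma$, $\beta$, $C$ and $C_1$ be as in Theorem~\ref{main}. Let $(g_\infty,q_j)$ satisfy \eqref{hyp} for $j=1,2$, and let $v_j$ be the velocity solving \eqref{stat} with these data. Let $u_0\in H$, and let $g\in L^2_{loc}([0,\infty);L^2(\Gamma_e)^2)$ be such that $g(t)\to g_\infty$ in $L^2(\Gamma_e)^2$ as $t\to\infty$. Denote by $u_j$ the solution of \eqref{evol} with $q=q_j$. If
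\[
\|u_1-u_2\|_{L^\infty(0,\infty;L^2(\Gamma)^2)}\le\varepsilon<C_1,
\]
then
\[
\|(q_1-q_2)v_1\|_{L^\infty(\Gamma_0)^2}\le\frac{C}{\big(\ln(C_1/\varepsilon)\big)^{\beta}} .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mainevol}]
The difference $w_j=u_j-v_j$ satisfies the energy identity
\[
\frac12\frac{d}{dt}\|w_j\|^2_{L^2(\Omega)^2}+a_{q_j}(w_j,w_j)=\int_{\Gamma_e}(g-g_\infty)\cdot w_j .
\]
By coercivity, the trace theorem and Young's inequality,
\[
\frac1T\int_0^T\|w_j\|^2_{L^2(\Gamma)^2}\,dt\le\frac{C(\alpha)}T\Big(\|u_0-v_j\|^2_{L^2(\Omega)^2}+\int_0^T\|g-g_\infty\|^2_{L^2(\Gamma_e)^2}\,dt\Big),
\]
and the right-hand side tends to $0$ as $T\to\infty$. Now $v_1-v_2$ does not depend on time, and
\[
\|v_1-v_2\|_{L^2(\Gamma)^2}\le\varepsilon+\|w_1(t)\|_{L^2(\Gamma)^2}+\|w_2(t)\|_{L^2(\Gamma)^2}
\]
for almost every $t$. Averaging over $(0,T)$ and letting $T\to\infty$, we get $\|v_1-v_2\|_{L^2(\Gamma)^2}\le\varepsilon$. Theorem~\ref{main} applied to $v_1$ and $v_2$ completes the proof.
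\end{proof}

\begin{remark}
This contains both evolution estimates of \cite{BEG}. Take $\beta=\frac12$ and $\Gamma=\Gamma_e$. For $\varepsilon$, take the sum of the three measurement norms used there; the condition $\varepsilon<C_1$ only says that the logarithm is positive. Theorem 4.18 of \cite{BEG} is the case $g=g_\infty$. Theorem 4.21 concerns $g=\kappa n$, under hypotheses which include $\|h\|_{H^{5/2}(\Gamma_e)}\le M_1$ and $\kappa(t)\to h$ in $H^{3/2}(\Gamma_e)$. It follows by taking $g_\infty=hn$, whose $H^{5/2}$ norm is at most $CM_1$ because $n$ is of class $\mathcal C^{2,1}$. We do not need the flux to be normal, nor any assumption on its time derivative, nor $u_0\in H^3(\Omega)^2$.
\end{remark}

\subsection{Conclusion}

The stationary and evolution stability estimates of \cite{BEG} follow, in a stronger form, from the maximum principle applied to $F$, $F'$ and $G$. The argument relies on the complex structure of the plane, so it does not replace the Carleman inequalities of \cite{BEG2} and \cite{BCD} in dimension 3 or in the presence of convection terms. Nor does it address the separate identifiability result of \cite{BEG} on a finite time interval. Finally, \eqref{mainest} bounds the product $(q_1-q_2)u_1$ on the whole of $\Gamma_0$. Estimating $q_1-q_2$ near the zeros of $u_1$ would require a bound on the vanishing rate of $u_1$, which we have not considered.

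\end{document}
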